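\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\vv}{\mathsf{v}}
\newcommand{\ww}{\mathsf{w}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\tilt}{\operatorname{tilt}}
\newcommand{\ttilt}{\operatorname{2-tilt}}
\newcommand{\Kb}[1]{\mathcal{K}^b(\mathrm{proj}\,#1)}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Biserial fractional Brauer graph algebras via coverings]{Tilting complexes of biserial fractional Brauer graph algebras via a common covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

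\begin{abstract}
Xing described the two-term tilting complexes of a biserial fractional Brauer graph algebra in terms of its reduced form, and determined when such an algebra is tilting-discrete. We give a short proof of his theorem in every characteristic. The algebra and its reduced form have a common cyclic covering, and two-term tilting complexes lift along finite abelian coverings because twisting by a character does not change their $g$-vectors. No classification of complexes and no computation of mutations is required.
\end{abstract}

\maketitle

\section{Introduction}

A Brauer graph algebra (abbr.\ BGA) is a symmetric algebra built from a ribbon graph with integer multiplicities at its vertices \cite{DF}. Adachi, Aihara and Chan \cite{AAC} classified the two-term tilting complexes of BGAs and found the tilting-discrete ones. Li and Liu \cite{LL,LL3} allowed the multiplicities to be fractions. This leads to a class of self-injective algebras, called {\it biserial fractional Brauer graph algebras} (abbr.\ biserial FBGAs) in \cite{X}.

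Such an algebra $A$ is given by a ribbon graph $\Gamma$ and a degree function $d$, and its Nakayama automorphism comes from an automorphism $\nu$ of $\Gamma$. If no power of $\nu$ reverses an edge, then $(\Gamma,d)$ is called {\it admissible}, and its {\it reduced form} $\Gamma_\red$ is the Brauer graph $\Gamma/\langle\nu\rangle$. Otherwise $\Gamma_\red$ is a double cover of $\Gamma/\langle\nu\rangle$, with deck involution $\phi$. We put $\phi=\mathrm{id}$ in the admissible case, and write $A_\red$ for the BGA of $\Gamma_\red$.

\begin{example}
The preprojective algebra of type $A_3$ comes from a graph $\Gamma$ with two edges joining $\vv$ to $\ww$ and a loop at $\vv$; see \cite[Example~1.1]{X}. Here $\nu$ exchanges the two parallel edges and reverses the loop. The graph $\Gamma_\red$ is a line with three edges, and $\phi$ is its reflection. Doubling every edge of this line gives a graph $\wt\Gamma$ which is a two-sheeted covering of both $\Gamma$ and $\Gamma_\red$.
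\end{example}

Our purpose is to give a simpler proof of the main theorem of \cite{X}. We state it with all the equivalent conditions obtained in \cite[Section~5]{X}.

\begin{theorem}[Xing; see Section~\ref{sec:main}]\label{thm:main}
Let $A$ be the biserial FBGA of a connected biserial fractional Brauer graph $(\Gamma,d)$, over an algebraically closed field.
\begin{enumerate}[(1)]
\item The poset $\ttilt A$ of basic two-term tilting complexes of $A$ is isomorphic to the poset $\ttilt^\phi A_\red$ of $\phi$-stable ones of $A_\red$. In particular, $\ttilt A\cong\ttilt A_\red$ if $(\Gamma,d)$ is admissible.
\item The following conditions are equivalent:
\begin{enumerate}[(a)]
\item $A$ is tilting-discrete;
\item $\ttilt A$ is finite;
\item $A_\red$ is tilting-discrete;
\item $\ttilt A_\red$ is finite;
\item $\ttilt^\phi A_\red$ is finite;
\item $\Gamma_\red$ has no even cycle and at most one odd cycle.
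\end{enumerate}
If $(\Gamma,d)$ is non-admissible, they hold if and only if $\Gamma_\red$ is a tree.
\end{enumerate}
\end{theorem}

The proof in \cite{X} has three main ingredients: an extension of the signed walks of \cite{AAC} to biserial FBGAs, a case-by-case computation of the endomorphism algebras of tilting mutations (Kauer moves), and an explicit infinite family of $\phi$-stable tilting complexes. We replace the first two by one statement, which holds for arbitrary algebras.

\begin{proposition}[see Proposition~\ref{prop:cover}]\label{prop:intro}
Let $\wt A$ be a Galois covering of $A$ with finite abelian group $G$, let $F$ be the push-down functor, and let $\wt T$ be a $G$-stable tilting complex of $\wt A$. Then $F$ identifies the $G$-stable tilting complexes between $\wt T$ and $\wt T[1]$ with all tilting complexes between $F\wt T$ and $F\wt T[1]$.
\end{proposition}

We apply this to a common covering of $A$ and $A_\red$, which treats the admissible and non-admissible cases together. The third ingredient is replaced by a positivity property of the Euler form and a count of edges. The only result on BGAs that we quote is the implication (f)$\Rightarrow$(c) from \cite{AAC}, which is also quoted in \cite{X}.

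Several of the ideas have precedents. Coverings were applied to tilting complexes by Asashiba \cite{As}. Coverings of fractional Brauer graphs are studied in \cite{LL2,LL3}, and in the admissible case the covering of $A_\red$ by $A$ is used in \cite{X2,X3} to study derived equivalences. The closest result to Proposition~\ref{prop:intro} is \cite[Theorem~1.1]{KKKMM}, which extends \cite{ZH} and is invoked in \cite{X}. It matches the $G$-stable complexes on one side with the ``$(\mathrm{mod}\,G)$-stable'' ones on the other. The device of testing the latter condition along a composition series of $kG$ is also found in \cite{KKKMM}, where the condition is verified under finiteness hypotheses. For torsion-free groups, see \cite{PPW}. What we add is that for abelian $G$ the condition holds automatically on the intervals above. The reason is that two-term tilting complexes are determined by their $g$-vectors, a fact used in the same way for the Nakayama functor in \cite{H}. Finally, our positivity lemma is a $\phi$-stable version of a result of Hiramae \cite[Section~3]{H}, whose proof rests on the completeness of finite $g$-vector fans \cite{DIJ}. We prove the required completeness directly.

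\medskip
\textbf{Outline.}\; Section~\ref{sec:FBGA} recalls biserial FBGAs and their reduced forms. In Section~\ref{sec:cover} we lift tilting complexes along abelian coverings and construct the common covering. Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}.

\section*{Notation and Conventions}

The field $k$ is algebraically closed, of any characteristic. Algebras and modules are finite-dimensional, modules are right modules, and paths are composed from left to right. We regard modules over $kQ/I$ as representations of $Q$, and $P_x$ is the indecomposable projective at the vertex $x$. Morphisms of complexes are taken in $\Kb{A}$. The class of $X$ in the Grothendieck group $K_0(A)$ of $\Kb A$, that is, its $g$-vector, is denoted by $[X]$.

\section{Biserial fractional Brauer graph algebras}\label{sec:FBGA}

\subsection{Graphs and algebras}
A {\it ribbon graph} $\Gamma$ consists of a finite set $H$ of half-edges, a permutation $\rho$ of $H$, and a fixed-point-free involution $\iota$ of $H$. The $\rho$-orbits form the set $V$ of vertices, and $s(h)$ is the vertex containing $h$. The edges are the pairs $\bar h=\{h,\iota h\}$. A loop counts as a cycle of length one.

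\begin{definition}[\cite{LL,LL3,X}]
A {\it biserial fractional Brauer graph} (abbr.\ biserial FBG) is a ribbon graph $\Gamma$ with a function $d\colon V\to\mathbb Z_{>0}$ such that the permutation $\nu(h)=\rho^{d(h)}h$ commutes with $\iota$. Here $d(h)$ stands for $d(s(h))$.

The quiver $Q_\Gamma$ has the edges of $\Gamma$ as its vertices, and an arrow $\alpha_h\colon\bar h\to\overline{\rho h}$ for each $h\in H$. Put $p_{h,i}=\alpha_h\alpha_{\rho h}\cdots\alpha_{\rho^{i-1}h}$, with $p_{h,0}=e_{\bar h}$. The {\it biserial FBGA} $A_\Gamma$ is the quotient of $kQ_\Gamma$ by the relations
\begin{equation}\label{eq:rel}
\alpha_h\alpha_{\iota\rho h},\qquad p_{h,d(h)}-p_{\iota h,d(\iota h)}\qquad(h\in H).
\end{equation}
If $\nu=\mathrm{id}$, then the multiplicities $m(\vv)=d(\vv)/|s^{-1}(\vv)|$ are integers, $(\Gamma,d)$ is a {\it Brauer graph}, and $A_\Gamma$ is a BGA.
\end{definition}

An {\it automorphism} of $(\Gamma,d)$ is a permutation of $H$ which commutes with $\rho$ and $\iota$ and preserves $d$. It induces an automorphism of $A_\Gamma$, denoted by the same letter. An example is $\nu$. The next lemma is known \cite{LL}; we include its short proof.

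\begin{lemma}\label{lem:basic}
\begin{enumerate}[(1)]
\item The algebra $A_\Gamma$ is self-injective, and its Nakayama functor is the twist by $\nu^{\pm1}$. In particular, BGAs are symmetric.
\item If $A_\Gamma$ is a BGA, then $\dim e_xA_\Gamma e_y=\sum_{\vv\in V}m(\vv)\,n_\vv(x)\,n_\vv(y)$, where $n_\vv(x)$ is the number of half-edges of $x$ at $\vv$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $A_\Gamma$ we have $p_{h,d(h)+1}=\alpha_h\,p_{\iota\rho h,d(\iota\rho h)}=0$. Hence the ideal of relations is spanned by the differences in \eqref{eq:rel} and by all paths other than the $p_{h,i}$ with $0\le i\le d(h)$. So these $p_{h,i}$ form a basis, once we identify $p_{h,0}=p_{\iota h,0}$ and $p_{h,d(h)}=p_{\iota h,d(\iota h)}$.

(1) Let $\lambda$ be the linear form equal to $1$ on each $p_{h,d(h)}$ and to $0$ on the rest of the basis. For $b=p_{h,i}$, the only basis element $b^*$ with $\lambda(bb^*)\neq0$ is $p_{\rho^ih,d(h)-i}$. Moreover $\lambda(bb^*)=1$ and $b^{**}=\nu(b)$. Thus $\lambda$ is a Frobenius form satisfying $\lambda(ab)=\lambda(b\,\nu(a))$.

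(2) The basis of $e_xA_\Gamma$ can be indexed by the pairs $(h,i)$ with $h\in x$ and $0\le i<d(h)$, the two pairs with $i=0$ standing for $e_x$ and $p_{h,d(h)}$. The element indexed by $(h,i)$ ends at $\overline{\rho^ih}$. As $i$ varies, $\rho^ih$ runs $m(s(h))$ times through the half-edges at $s(h)$.
\end{proof}

\subsection{Reduced forms}\label{subsec:red}
Let $(\Gamma,d)$ be connected, and let $[h]$ be the $\langle\nu\rangle$-orbit of $h$. Set $c(h)=1$ if $[\iota h]=[h]$, and $c(h)=0$ otherwise. Then $c(h)=c(\iota h)=c(\nu h)$. The graph of orbits $\Gamma/\langle\nu\rangle$ has vertex set $V$. It has an ordinary edge $\{[h],[\iota h]\}$ when $c(h)=0$, and an {\it orbifold edge} $\{[h]\}$, attached to $s(h)$ only, when $c(h)=1$. Admissibility means that $c=0$.

Let $Z$ be the trivial group in the admissible case, and $\mathbb Z/2\mathbb Z$ otherwise. The reduced form $\Gamma_\red$ of \cite{LL3,X} is the Brauer graph on $(H/\langle\nu\rangle)\times Z$ given, together with its automorphism $\phi$, by
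\begin{equation}\label{eq:red}
\begin{aligned}
\rho([h],i)&=([\rho h],i),&\qquad \iota([h],i)&=([\iota h],i+c(h)),\\
d([h],i)&=d(h),& \phi([h],i)&=([h],i+1).
\end{aligned}
\end{equation}
Thus, in the non-admissible case, $\Gamma_\red$ consists of two copies of the ordinary part of $\Gamma/\langle\nu\rangle$, joined by one edge for each orbifold edge. We put $A_\red=A_{\Gamma_\red}$.

\section{Coverings and biserial FBGAs}\label{sec:cover}

\subsection{Silting theory}
For $X,Y\in\Kb A$, write $X\ge Y$ if $\Hom(X,Y[i])=0$ for all $i>0$. A complex $T$ is {\it silting} if $T\ge T$ and $T$ generates $\Kb A$ as a thick subcategory. It is {\it tilting} if moreover $\Hom(T,T[i])=0$ for $i<0$. We identify $T$ and $T'$ when $\add T=\add T'$, so each silting complex has a unique basic representative. Let $\tilt A$ be the set of tilting complexes, and for $T\in\tilt A$ put
\[
\ttilt_TA=\{U\in\tilt A\mid T\ge U\ge T[1]\},\qquad \ttilt A=\ttilt_AA.
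\]
A superscript $G$ or $\phi$ denotes the subset fixed by a group $G$ of automorphisms or by an automorphism $\phi$. The algebra $A$ is {\it tilting-discrete} if $\ttilt_TA$ is finite for every $T\in\tilt A$. This is the definition used in \cite{X}; for self-injective algebras it agrees with that of \cite{AAC}, by \cite[Theorem~1.2]{AM}.

We use the following standard facts.

\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} The relation $\ge$ is a partial order on silting complexes. The classes of the indecomposable summands of a basic silting complex form a basis of $K_0(A)$ \cite[Theorems~2.11 and~2.27]{AI}.
\item\label{S2} Let $T\in\tilt A$. Two basic complexes in $\ttilt_TA$ with the same class in $K_0(A)$ are isomorphic. For $T=A$ this is contained in \cite[Theorem~5.5]{AIR}. The general case follows through the equivalence $\Kb A\simeq\Kb{\mathrm{End}(T)}$ of \cite{Ric}.
\item\label{S3} Over a self-injective algebra, a basic silting complex is tilting if and only if it is stable under the Nakayama functor \cite[Theorem~A.4]{Ai}, \cite[Theorem~2.1]{AR}.
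\item\label{S4} A self-injective algebra $A$ is tilting-discrete if $\ttilt_TA$ is finite for every $T$ obtained from $A$ by iterated irreducible left tilting mutation \cite[Theorem~1.2]{AM}. A left tilting mutation of $T$ lies in $\ttilt_TA$. So it suffices to find a set $\mathcal S\subseteq\tilt A$ containing $A$ such that $\ttilt_TA$ is a finite subset of $\mathcal S$ for each $T\in\mathcal S$.
\end{enumerate}

\subsection{Abelian coverings}
Let a finite group $G$ act on a finite quiver $\wt Q$, freely on the vertices, and let $\pi\colon\wt Q\to Q=\wt Q/G$ be the projection. Let $\mathcal R$ be a $G$-stable set of relations, each a linear combination of parallel paths of positive length. Put $\wt A=k\wt Q/\langle\mathcal R\rangle$ and $A=kQ/\langle\pi\mathcal R\rangle$, and assume that all sufficiently long paths vanish in these algebras. We call $\wt A$ a {\it $G$-covering} of $A$.

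We recall the push-down $F\colon\mathrm{mod}\,\wt A\to\mathrm{mod}\,A$ and the pull-up $R\colon\mathrm{mod}\,A\to\mathrm{mod}\,\wt A$ from \cite{BG}. They are given by
\[
(FX)_y=\bigoplus_{\pi(x)=y}X_x,\qquad (RM)_x=M_{\pi(x)}.
\]
An arrow of $Q$ acts on $FX$ through its lifts, and an arrow of $\wt Q$ acts on $RM$ through its image. Directly from the definitions, there are natural isomorphisms
\begin{equation}\label{eq:adj}
\Hom(FX,M)\cong\Hom(X,RM),\qquad RFX\cong\bigoplus_{g\in G}gX,\qquad gRM\cong RM,
\end{equation}
where $gX$ is the twist of $X$ by $g$. The first gives $FP_x\cong P_{\pi(x)}$, and the second then gives $RP_y\cong\bigoplus_{\pi(x)=y}P_x$. Hence $F\wt A\cong A^{|G|}$ and $RA\cong\wt A$. So $F$ and $R$ induce triangle functors between $\Kb{\wt A}$ and $\Kb A$, for which \eqref{eq:adj} still holds.

\begin{proposition}\label{prop:cover}
Let $\wt A$ be a $G$-covering of $A$, with $G$ abelian.
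\begin{enumerate}[(1)]
\item The functor $F$ induces an order embedding $\tilt^G\wt A\to\tilt A$.
\item For each $\wt T\in\tilt^G\wt A$, this restricts to a poset isomorphism
\[
\ttilt^G_{\wt T}\wt A\;\xrightarrow{\ \sim\ }\;\ttilt_{F\wt T}A.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For basic $\wt T,\wt U\in\tilt^G\wt A$ and $i\in\mathbb Z$, \eqref{eq:adj} gives
\[
\Hom(F\wt T,F\wt U[i])\cong\Hom(\wt T,\wt U[i])^{|G|}.
\]
Also, the thick subcategory generated by $F\wt T$ contains $F\wt A\cong A^{|G|}$. So $F\wt T$ is tilting, and $F\wt T\ge F\wt U$ if and only if $\wt T\ge\wt U$. Injectivity follows from \ref{S1}.

(2) Put $T=F\wt T$, and let $U\in\ttilt_TA$ be basic. Since $F$ commutes with the shift, by (1) it is enough to show that $U$ is in the image of $\tilt^G\wt A$.

Choose a vertex $x_y$ of $\wt Q$ above each vertex $y$ of $Q$. For an arrow $\alpha\colon y\to z$, define $w(\alpha)\in G$ by requiring that the lift of $\alpha$ starting at $x_y$ ends at $w(\alpha)x_z$. For a character $\chi\colon G\to k^\times$, let $M^\chi$ be obtained from an $A$-module $M$ by multiplying the action of each arrow $\alpha$ by $\chi(w(\alpha))$. The paths in a relation from $\pi\mathcal R$ lift to parallel paths, so they are all rescaled by the same factor. Hence $M\mapsto M^\chi$ is an autoequivalence of $\mathrm{mod}\,A$.

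Multiplication by $\chi(g)$ on each summand $X_{gx_y}$ is a natural isomorphism $FX\cong(FX)^\chi$. In particular, $P_y^\chi\cong P_y$ and $T^\chi\cong T$. Therefore $U^\chi$ lies in $\ttilt_TA$ and $[U^\chi]=[U]$. By \ref{S2},
\begin{equation}\label{eq:chi}
U^\chi\cong U\qquad\text{for every character }\chi.
\end{equation}

The choice of the $x_y$ also identifies $(FRM)_y$ with $M_y\otimes kG$, in such a way that $\alpha$ acts by $u\otimes g\mapsto u\alpha\otimes gw(\alpha)$. As $G$ is abelian and $k$ is algebraically closed, $kG$ has a chain of ideals with one-dimensional factors. This gives a filtration of $FRM$, natural in $M$, with $|G|$ factors of the form $M^\chi$. The resulting filtration of the complex $FRU$ splits in each degree, since the terms of $U^\chi$ are projective. By \eqref{eq:chi}, $FRU$ is thus an iterated extension of $|G|$ copies of $U$ in $\Kb A$. Since $\Hom(U,U[1])=0$, we obtain
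\[
FRU\cong U^{|G|}.
\]
It follows that $\Hom(RU,RU[i])\cong\Hom(FRU,U[i])=0$ for $i\ne0$. The complex $RU$ is $G$-stable, and the thick subcategory it generates contains $RA\cong\wt A$. So $RU\in\tilt^G\wt A$, and its image is $U$.
\end{proof}

\subsection{The common covering}
Let $G$ be a group of automorphisms of a biserial FBG $(\Gamma,d)$ which acts freely on the edges. Then $\rho$, $\iota$ and $d$ descend to $H/G$, where $\iota$ still has no fixed point, and they define a biserial FBG $\Gamma/G$. We have $Q_{\Gamma/G}=Q_\Gamma/G$. The relations \eqref{eq:rel} of $\Gamma$ are permuted by $G$, and their images are those of $\Gamma/G$. Hence $A_\Gamma$ is a $G$-covering of $A_{\Gamma/G}$.

Now let $(\Gamma,d)$ be connected and $A=A_\Gamma$. We define $\wt\Gamma$ on the set $H\times Z$ by omitting the square brackets in \eqref{eq:red}:
\[
\begin{aligned}
\rho(h,i)&=(\rho h,i),&\qquad \iota(h,i)&=(\iota h,i+c(h)),\\
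d(h,i)&=d(h),& \phi(h,i)&=(h,i+1).
\end{aligned}
\]
Since $c(h)=c(\iota h)=c(\nu h)$, the map $\iota$ is an involution, and it commutes with $\wt\nu(h,i)=(\nu h,i)$. So $(\wt\Gamma,d)$ is a biserial FBG with Nakayama automorphism $\wt\nu$, and $\phi$ is an automorphism of it. It is connected, because the edges of $\Gamma$ with $c=1$ are loops and their lifts join the two sheets. Put $\wt A=A_{\wt\Gamma}$.

\begin{lemma}\label{lem:common}
The algebra $\wt A$ is a $\langle\phi\rangle$-covering of $A$ and a $\langle\wt\nu\rangle$-covering of $A_\red$. The second covering commutes with $\phi$.
\end{lemma}

\begin{proof}
By construction, $\wt\Gamma/\langle\phi\rangle=\Gamma$ and $\wt\Gamma/\langle\wt\nu\rangle=\Gamma_\red$, and the second projection commutes with $\phi$. It remains to see that both groups act freely on the edges.

If $\phi\ne\mathrm{id}$, then $\phi(h,i)\ne(h,i)$, and $\phi(h,i)\neq\iota(h,i)$ because $\iota h\neq h$. Next, suppose that $\wt\nu^r(h,i)=(h,i)$. The fixed set of $\nu^r$ is then nonempty and stable under $\rho$ and $\iota$. As $\Gamma$ is connected, $\nu^r=\mathrm{id}$, and so $\wt\nu^r=\mathrm{id}$. Finally, suppose that $\wt\nu^r(h,i)=\iota(h,i)$. The first coordinates give $c(h)=1$, so that $Z=\mathbb Z/2\mathbb Z$. The second coordinates then give $i=i+1$, which is impossible.
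\end{proof}

\section{Two-term tilting complexes of biserial FBGAs}\label{sec:main}

We keep the notation of Lemma~\ref{lem:common}, and let $F$ and $F'$ be the push-down functors from $\wt A$ to $A$ and to $A_\red$, respectively.

\subsection{The poset isomorphism}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By Lemma~\ref{lem:basic}(1) and \ref{S3}, every tilting complex of $\wt A$ is $\wt\nu$-stable. So Proposition~\ref{prop:cover} gives order embeddings
\begin{equation}\label{eq:emb}
F\colon\tilt^\phi\wt A\longrightarrow\tilt A,\qquad F'\colon\tilt\wt A\longrightarrow\tilt A_\red.
\end{equation}
Taking $\wt T=\wt A$ in part (2) of that proposition, we see that they restrict to isomorphisms $\ttilt^\phi\wt A\cong\ttilt A$ and $\ttilt\wt A\cong\ttilt A_\red$. The second commutes with $\phi$. Therefore
\[
\ttilt A\;\cong\;\ttilt^\phi\wt A\;\cong\;\ttilt^\phi A_\red.\qedhere
\]
\end{proof}

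\subsection{Positivity of the Euler form}
For an algebra $B$, the Euler form on $K_0(B)\otimes\mathbb R$ is given by $\langle[X],[Y]\rangle=\sum_i(-1)^i\dim\Hom(X,Y[i])$.

\begin{lemma}\label{lem:positive}
Let $B$ be a symmetric algebra with an automorphism $\phi$, and suppose that $\ttilt^\phi B$ is finite. Then $\langle\theta,\theta\rangle>0$ for every nonzero $\phi$-invariant $\theta\in K_0(B)\otimes\mathbb R$.
\end{lemma}

\begin{proof}
For $T\in\ttilt^\phi B$, let $C(T)$ be the cone of nonnegative combinations of the classes of the indecomposable summands $T_i$ of $T$. Since $T$ is tilting, $\langle[T_i],[T_j]\rangle=\dim\Hom(T_i,T_j)$. So the Euler form is positive on $C(T)\setminus\{0\}$, and it suffices to show that $\theta$ lies in the union $\Sigma$ of these cones.

By assumption $\Sigma$ is closed, and $\theta+t[B]\in C(B)$ for large $t$. Hence there is a least $t\ge0$ such that $\eta=\theta+t[B]$ lies in $\Sigma$. Suppose that $t>0$. Write $\eta=\sum a_i[U_i]$, where $a_i>0$ and the $U_i$ are distinct indecomposable summands of some $T\in\ttilt^\phi B$. By \ref{S1} and the invariance of $\eta$, the (possibly zero) complex $U=\bigoplus U_i$ is $\phi$-stable.

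We form the usual co-Bongartz completion of $U$. Complete a minimal left $\add U$-approximation of $B$ to a triangle
\[
B\longrightarrow U'\longrightarrow W\longrightarrow B[1].
\]
The complex $W$ is two-term, and it is $\phi$-stable by the uniqueness of minimal approximations. From $U\ge U'$ and $U\ge B[1]$ we get $U\ge W$. The surjectivity of $\Hom(U',U)\to\Hom(B,U)$, together with $U'\ge U$, gives $W\ge U$. From $W\ge U'$ and $W\ge B[1]$ we then get $W\ge W$. The triangle shows that $U\oplus W$ generates $\Kb B$. So $U\oplus W$ is silting, and it belongs to $\ttilt^\phi B$ by \ref{S3}.

Since $[B]=[U']-[W]$ and all $a_i$ are positive, for small $\varepsilon>0$ we have
\[
\theta+(t-\varepsilon)[B]=(\eta-\varepsilon[U'])+\varepsilon[W]\in C(U\oplus W).
\]
This contradicts the minimality of $t$. Hence $t=0$ and $\theta\in\Sigma$.
\end{proof}

\subsection{Tilting-discreteness}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
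The implications (a)$\Rightarrow$(b) and (c)$\Rightarrow$(d)$\Rightarrow$(e) hold by definition, and (b)$\Leftrightarrow$(e) follows from part (1). By \cite[Theorem~6.7]{AAC}, a BGA whose graph has no even cycle and at most one odd cycle is tilting-discrete. This is (f)$\Rightarrow$(c). Two implications remain.

\smallskip
(c)$\Rightarrow$(a). Let $\mathcal S$ be the image of $F$ in \eqref{eq:emb}. It contains $A$. Take $T=F\wt T\in\mathcal S$. The map $F'$ embeds $\ttilt_{\wt T}\wt A$ in $\ttilt_{F'\wt T}A_\red$, which is finite by (c). By Proposition~\ref{prop:cover}(2),
\[
\ttilt_TA=F\bigl(\ttilt^\phi_{\wt T}\wt A\bigr),
\]
so this is a finite subset of $\mathcal S$. By \ref{S4}, $A$ is tilting-discrete.

\smallskip
(e)$\Rightarrow$(f). Identify $K_0(A_\red)\otimes\mathbb R$ with the real vector space on the edges of $\Gamma_\red$, by $[P_x]\mapsto x$. Let $\partial$ be the linear map to the real vector space on the vertices of $\Gamma_\red$ which sends $\bar h$ to $s(h)+s(\iota h)$. Lemma~\ref{lem:basic}(2) says that
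\[
\langle\theta,\theta\rangle=\sum_{\vv}m(\vv)\,(\partial\theta)_\vv^2 .
\]
By Lemma~\ref{lem:positive}, $\partial$ is therefore injective on $\phi$-invariant vectors. It also commutes with $\phi$. So $\Gamma_\red$ has at most as many $\phi$-orbits of edges as $\phi$-orbits of vertices. In other words, $\Gamma/\langle\nu\rangle$ has at most $|V|$ edges, orbifold edges included.

In the admissible case, the connected graph $\Gamma_\red=\Gamma/\langle\nu\rangle$ thus has at most one cycle. This cycle is not even, since the alternating sum of the edges of an even cycle lies in the kernel of $\partial$.

In the non-admissible case, $\Gamma/\langle\nu\rangle$ has at least one orbifold edge, and by connectedness it has at least $|V|-1$ ordinary edges. So it is a tree with a single orbifold edge attached. Then $\Gamma_\red$ consists of two copies of this tree joined by one edge, and is itself a tree. This proves (f). Since every tree satisfies (f), it also proves the last assertion of the theorem.
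\end{proof}

\begin{thebibliography}{88}

\bibitem{AAC} T. Adachi, T. Aihara, A. Chan, Classification of two-term tilting complexes over Brauer graph algebras. Math. Z. \textbf{290} (2018), 1--36.

\bibitem{AIR} T. Adachi, O. Iyama, I. Reiten, $\tau$-tilting theory. Compos. Math. \textbf{150} (2014), 415--452.

\bibitem{Ai} T. Aihara, Tilting-connected symmetric algebras. Algebr. Represent. Theory \textbf{16} (2013), 873--894.

\bibitem{AI} T. Aihara, O. Iyama, Silting mutation in triangulated categories. J. Lond. Math. Soc. \textbf{85} (2012), 633--668.

\bibitem{AM} T. Aihara, Y. Mizuno, Classifying tilting complexes over preprojective algebras of Dynkin type. Algebra Number Theory \textbf{11} (2017), 1287--1315.

\bibitem{AR} S. Al-Nofayee, J. Rickard, Rigidity of tilting complexes and derived equivalence for self-injective algebras. arXiv:1311.0504.

\bibitem{As} H. Asashiba, A covering technique for derived equivalence. J. Algebra \textbf{191} (1997), 382--415.

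\bibitem{BG} K. Bongartz, P. Gabriel, Covering spaces in representation theory. Invent. Math. \textbf{65} (1982), 331--378.

\bibitem{DIJ} L. Demonet, O. Iyama, G. Jasso, $\tau$-tilting finite algebras, bricks, and $g$-vectors. Int. Math. Res. Not. (2019), 852--892.

\bibitem{DF} P. W. Donovan, M. R. Freislich, The indecomposable modular representations of certain groups with dihedral Sylow subgroup. Math. Ann. \textbf{238} (1978), 207--216.

\bibitem{H} N. Hiramae, $\tau$-tilting finiteness of group algebras over generalized symmetric groups. arXiv:2405.10726.

\bibitem{KKKMM} Y. Kimura, R. Koshio, Y. Kozakai, H. Minamoto, Y. Mizuno, $\tau$-tilting theory and silting theory of skew group algebra extensions. Ann. Represent. Theory \textbf{2} (2025), 599--637.

\bibitem{LL} N. Li, Y. Liu, Fractional Brauer configuration algebras I: definitions and examples. J. Algebra \textbf{692} (2026), 336--378.

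\bibitem{LL2} N. Li, Y. Liu, Fractional Brauer configuration algebras II: covering theory. arXiv:2412.13445.

\bibitem{LL3} N. Li, Y. Liu, Fractional Brauer configuration algebras III: fractional Brauer graph algebras in type MS. arXiv:2412.13449.

\bibitem{PPW} C. Paquette, D. Prasad, D. Wehlau, Galois coverings, $\tau$-rigidity and mutations. arXiv:2410.21592.

\bibitem{Ric} J. Rickard, Morita theory for derived categories. J. Lond. Math. Soc. \textbf{39} (1989), 436--456.

\bibitem{X} B. Xing, Two-term tilting complexes of biserial fractional Brauer graph algebras. arXiv:2605.27738.

\bibitem{X2} B. Xing, Invariants of derived equivalences for admissible fractional Brauer graph algebras. arXiv:2604.06557.

\bibitem{X3} B. Xing, Lifting $A_\infty$-structures through coverings with applications to fractional Brauer graph algebras. arXiv:2609.27660.

\bibitem{ZH} Y. Zhang, Z. Huang, $G$-stable support $\tau$-tilting modules. arXiv:1604.00484.

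\end{thebibliography}
\end{document}
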